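# Soliton resolution and a Fresnel front for the defocusing Wadati–Konno–Ichikawa equation on a finite-genus algebro-geometric background

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the defocusing Wadati–Konno–Ichikawa (WKI) equation with data that approach a finite-genus solution. The perturbation is smooth, may be large, and need only be integrable against a logarithmic weight. We prove that the solution is global and keeps a positive distance from the singular set $|q|=1$. We then find its long-time behavior, uniformly in the physical variable on the whole line. No spectral condition is imposed, so the band edges may be resonant and there may be infinitely many solitons. In the zone $|x|\lesssim\sqrt t$ the asymptotic profile is displaced by an explicit Fresnel integral of order one. The proof uses an energy inequality on the spectrum in place of contour deformations.

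## 1. Introduction

We study the defocusing WKI equation [1]
$$
iq_t+\Big(\frac qp\Big)_{xx}=0,\qquad p=\sqrt{1-|q|^2},\qquad (x,t)\in\mathbb R\times\mathbb R^+ .\tag{1.1}
$$
Its potential $v$ satisfies $v_x=q$ and $v_t=i(q/p)_x$. Its spectral problem is
$$
\Phi_x=z(-i\sigma_3+Q)\Phi,\qquad Q=\begin{pmatrix}0&q\\ \bar q&0\end{pmatrix},\tag{1.2}
$$
where $\sigma_1,\sigma_3$ denote Pauli matrices. A gauge transformation and the reciprocal coordinate $y$, with $y_x=p$, relate (1.1) to the defocusing nonlinear Schrödinger (NLS) equation [2]. Both $q$ and $x$ are recovered at $z=0$.

Li, Tian and Yang [3] studied soliton resolution for WKI with decaying and finite-density data by nonlinear steepest descent [4]. On finite-genus backgrounds, Kamvissis and Teschl [5] showed for the Toda lattice that radiation shifts the phases by an amount depending on the ray. Solitons were included in [6], the KdV equation was treated in [7], and Fan, Li, Yang and Zhang [8] treated the defocusing NLS equation.

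The closest work is that of Luo, Yan and Zhang [9]. They give expansions for (1.1) in four regions of the $(y,t)$-plane under three hypotheses:

- The perturbation has compact support.
- The reflection coefficients are unimodular at the branch points and bounded on the cuts. The second condition excludes solitons.
- The solution exists and satisfies $|q|<1$ for all time.

Their Zakharov–Manakov term contains the factor $z_1^{-2}$, where $z_1$ is the stationary point. We shall see that $z_1\to0$ whenever $x=o(t)$, so that expansion does not describe $q(x,t)$ at fixed $x$. The later work [10] on the complex short pulse equation uses hypotheses of the same kind.

This paper makes the following advances.

i) Global existence and a bound $\sup_{x,t}|q|<1$ are proved rather than assumed.

ii) Compact support is relaxed to integrability with a logarithmic weight, and the spectral hypotheses are removed.

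iii) A single formula holds uniformly in $x\in\mathbb R$. It covers the four regions of [9], the zones between them, and all soliton rays.

iv) A new term of order one appears where $z_1$ meets the reconstruction point $z=0$.

The energy inequality of Section 5 adapts Szegő's $L^2$ method. It rests on the duality of Hardy spaces that Volberg and Yuditskii [11], and Kupin, Peherstorfer, Volberg and Yuditskii [12], used for spatial asymptotics. A logarithmic weight was used by Geronimo and Van Assche [13] to obtain Szegő's condition for Jacobi matrices.

### 1.1 Main results

Fix real *edges* $E_0<\widehat E_0<\dots<E_n<\widehat E_n$. Put $\Gamma_j=(E_j,\widehat E_j)$ for the *gaps* and $\Sigma=\mathbb R\setminus\bigcup_j\Gamma_j$. We suppose that $0$ lies in the interior $\Sigma^\circ$ of $\Sigma$. This is implicit in [9] and explicit in [10]. Values on $\mathbb R$ are limits from $\mathbb C^+$ unless stated otherwise.

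Let $w^2=\prod_j(z-E_j)(z-\widehat E_j)$, with $w\sim z^{n+1}$ and cuts on the gaps. The phase functions are determined by $f'=\Pi_f/w$ and $g'=\Pi_g/w$, with real polynomials $\Pi_f,\Pi_g$, and by
$$
\int_{\Gamma_j}df=\int_{\Gamma_j}dg=0,\qquad f=z+O(z^{-1}),\qquad g=2z^2+O(z^{-1}).
$$
Set
$$
\theta=f(z)y+g(z)t,\qquad 
c(s)=\begin{cases}-\Pi_g(s)/\Pi_f(s),&s\in\Sigma,\\ -\operatorname{Im}g(s)/\operatorname{Im}f(s),&s\notin\Sigma.\end{cases}
$$
By Lemma 2.2, $c$ is a decreasing homeomorphism of $\mathbb R$ and $\gamma=-f'(0)c'(0)$ is positive.

The background $q^{(AG)}$, with potential $v^{(AG)}$, is constructed in Section 3. It depends on $n+1$ phases $\kappa_j$ and on a matrix $A\in SU(1,1)$. Write
$$
A^{-1}\sigma_3A=\beta\begin{pmatrix}1&i\alpha\\ i\bar\alpha&-1\end{pmatrix},\qquad \beta=(1-|\alpha|^2)^{-1/2}.\tag{1.3}
$$
Then $\alpha$ is the mean value of $q^{(AG)}$. The backgrounds of [9] correspond to $A=I$.

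Let $W^{\infty,1}$ be the space of smooth functions whose derivatives of all orders $\ge0$ are integrable.

**Assumption 1.1.** The datum is $q_0=q^{(AG)}(\cdot,0)+h$, where
$$
\sup|q_0|<1,\qquad h\in W^{\infty,1},\qquad \int_{\mathbb R}|h(x)|\log(2+|x|)\,dx<\infty .
$$

Call a smooth solution *regular* if, on each strip $\mathbb R\times[0,t_0]$, its derivatives are bounded and $\sup|q|<1$.

**Theorem 1.2.** *Under Assumption 1.1, equation (1.1) has a unique global regular solution with datum $q_0$. It satisfies $\sup_{x\in\mathbb R,\,t\ge0}|q(x,t)|<1$.*

We normalize the potential by $v(x,0)=v^{(AG)}(x,0)-\int_x^\infty h$.

The datum has a set $\mathcal Z$ of eigenvalues in the gaps, which can accumulate only at the edges. For each $\ell\in[-\infty,\infty]$, Definition 4.2 builds from the scattering data an explicit exact solution $q_\ell$ with potential $v_\ell$. It is a finite-genus solution whose phases and position record the radiation and the solitons with spectral parameter below $\ell$. If $\ell\in\mathcal Z$, it also carries the soliton $\ell$.

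**Definition 1.3.** Given $(x,t)$, let $z_1$ be the unique solution of
$$
\beta f'(0)\big(c(z_1)-c(0)\big)=x/t .
$$
If $z_1$ lies in a gap that contains eigenvalues, let $\ell$ be the eigenvalue of that gap nearest to $z_1$ (the smaller one in case of a tie). Otherwise let $\ell=z_1$.

Put $h_0=\int_{\mathbb R}h$ and
$$
\mathcal F(\eta)=\frac{e^{-i\pi/4}}{\sqrt\pi}\int_\eta^\infty e^{is^2}ds .
$$
With $\mathcal F$ evaluated at $\eta=x/(\beta\sqrt{\gamma t})$, define
$$
\begin{aligned}
X&=\beta\operatorname{Im}(\bar\alpha h_0)\operatorname{Im}\mathcal F-\beta^2\operatorname{Re}(\bar\alpha h_0)\operatorname{Re}\mathcal F,\\
Y&=-\big(h_0+\beta^2\alpha\operatorname{Re}(\bar\alpha h_0)\big)\operatorname{Re}\mathcal F-i\beta h_0\operatorname{Im}\mathcal F .
\end{aligned}\tag{1.4}
$$

**Theorem 1.4.** *Under Assumption 1.1, as $t\to+\infty$, uniformly in $x\in\mathbb R$,*
$$
q(x,t)=q_\ell(x-X,t)+o(1),\qquad v(x,t)=v_\ell(x-X,t)+Y+o(1).
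$$

**Remark 1.5.** i) Let $A=I$ and $\mathcal Z=\emptyset$. In the notation of Section 4.3,
$$
q_\ell(x,t)=e^{-2d_0}q^{(AG)}(x-id_1,t;\tau\kappa),\qquad X=0,\qquad Y=-h_0\mathcal F .
$$
The factor $e^{-2d_0}$ and the phase shift $\tau$ correspond to those in [9]. The formulas for $x$ in [9] have the form $x=y+o(1)$. Since $x_y=1/p>1$ wherever $q\ne0$, they must be replaced by (6.1) below. The counterpart of the real translation $id_1$ appears in [10].

ii) The Fresnel front is present in $v$ whenever $h_0\neq0$. It displaces $q$ itself whenever $\alpha h_0\ne0$. At fixed $x$ one has $z_1\to0$ and $\mathcal F\to\frac12$.

iii) Theorem 1.4 gives the leading term and no rate. We do not derive the Painlevé and parabolic-cylinder corrections that [9] states for compactly supported perturbations.

Section 2 collects preliminaries and Section 3 constructs the exact solutions. Section 4 treats the Cauchy problem and the Jost functions. Sections 5 and 6 contain the asymptotic analysis on the spectrum and at $z=0$. Section 7 completes the proofs.

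## 2. Preliminaries

For $F\in\mathbb C^2$ put $F^\#=\sigma_1\bar F$, and let $e_1,e_2$ be the standard basis. The group $SU(1,1)$ consists of the unimodular matrices $(F^\#,F)$. Its elements commute with $\#$.

### 2.1 Reconstruction at $z=0$

The NLS equation $iu_t+u_{yy}=2|u|^2u$ has the Lax pair
$$
\Psi_y=(-iz\sigma_3+U)\Psi,\qquad 
\Psi_t=\big(-2iz^2\sigma_3+2zU+i\sigma_3(U_y-U^2)\big)\Psi,\qquad 
U=\begin{pmatrix}0&u\\ \bar u&0\end{pmatrix}.\tag{2.1}
$$
The following is Sym's formula [14] in our setting.

**Lemma 2.1.** *Let $\Psi\in SU(1,1)$ solve (2.1) for small real $z$ and be differentiable at $z=0$. Define $G=\Psi|_{z=0}$ and*
$$
\mathcal X=G^{-1}\partial_z\Psi|_{z=0}=\begin{pmatrix}-ix&v\\ \bar v&ix\end{pmatrix},\qquad S=G^{-1}\sigma_3G=\frac{\sigma_3+iQ}{p}.\tag{2.2}
$$
*Then $x_y=1/p\ge1$. As a function of $(x,t)$, $q$ solves (1.1) with potential $v$, and $G^{-1}\Psi$ solves (1.2).*

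*Proof.* By (2.1), $\mathcal X_y=-iS$, $\mathcal X_t=2G^{-1}UG=SS_y$ and $(G^{-1}\Psi)_y=-izSG^{-1}\Psi$. This gives $x_y=1/p$, $v_x=q$ and (1.2).

Put $q_1=(q/p)_x$, so that $(1/p)_x=\operatorname{Re}(q\bar q_1)$. At fixed $y$, the entries of $SS_y$ give
$$
x_t=p^{-2}\operatorname{Im}(q\bar q_1),\qquad v_t=ip^{-2}\big(q_1-q\operatorname{Re}(q\bar q_1)\big).
$$
The derivative of $v$ at fixed $x$ is therefore $v_t-qx_t=iq_1$. ∎

We say that $\Psi$ *generates* $q$. Conversely, every regular solution arises in this way from an NLS solution with $u$ and $u_y$ bounded on strips. This is the gauge equivalence of [2].

### 2.2 The signature table

The polynomial $\Pi_f$ has exactly one zero in each gap. Hence $f'>0$ on $\Sigma^\circ$, and $\operatorname{Im}f>0$ on the gaps and in $\mathbb C^+$. By the definition of $c$,
$$
\theta'=f'\cdot(y-ct)\ \text{ on }\Sigma^\circ,\qquad \operatorname{Im}\theta=\operatorname{Im}f\cdot(y-ct)\ \text{ on the gaps}.\tag{2.3}
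$$
The next counting argument follows [5, 6].

**Lemma 2.2.** *The function $c$ is a decreasing homeomorphism of $\mathbb R$, and $c'(0)<0$.*

*Proof.* The function $c$ is continuous, at the edges by l'Hôpital's rule, and $c(s)\sim-4s$ at infinity. For real $\xi$, the polynomial $\xi\Pi_f+\Pi_g$ has degree $n+2$ and vanishes in each of the $n+1$ gaps.

Each solution of $c(s)=\xi$ supplies one further zero. This is clear for $s\in\Sigma$. In a gap it follows from Rolle's theorem, because $\operatorname{Im}(\xi f+g)$ vanishes at $s$ and at both ends. So $c$ is injective. If $c'(0)=0$, then $0$ would be a double zero for $\xi=c(0)$, which is again one zero too many. ∎

### 2.3 Function classes

Put $\Omega=\mathbb C\setminus\Sigma$ and $\omega(z)=1+\operatorname{dist}(z,\text{edges})^{-1/2}$. Let $\varpi_z$ be the harmonic measure of $\Omega$ and $\mathsf g$ its Green function. For fixed $z$ we have $d\varpi_z\asymp\omega(s)(1+s^2)^{-1}ds$, and $\mathsf g(z,\lambda)\asymp1/\omega(\lambda)$ for $\lambda$ in a gap near an edge.

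The scalar or vector functions $F$ below are given on $\mathbb C^+$. On each gap they are constant unimodular multiples of $\bar F$ or $F^\#$. They therefore continue across the gaps by reflection, and $|F|$ extends to $\Omega$. We write $F\in\mathcal N^+$ (the Smirnov class) if $F$ has no poles and $\log^+|F|$ is majorized by the $\varpi_z$-integral of an integrable function.

Near an edge $e$, the variable $k=\sqrt{\pm(z-e)}$ maps $\Omega$ onto a half-disc in $\operatorname{Im}k>0$. There we use the canonical factorization and two classical facts [15].

- A Smirnov function with integrable boundary values belongs to the Hardy space $H^1$, so Cauchy's theorem applies to it.
- For a scalar Smirnov function, the number
$$
\operatorname{type}F=-\limsup_{\varrho\downarrow0}\sqrt\varrho\,\log|F(e+i\varrho)|
$$
is a fixed positive multiple of the mass of its singular inner factor at $k=0$. In particular it is additive under products.

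## 3. The finite-genus algebro-geometric solutions

**Riemann–Hilbert Problem 3.1.** Given unimodular numbers $\kappa=(\kappa_0,\dots,\kappa_n)$, find $N(z;\kappa)$ with these properties.

1. $N$ is analytic off the closed gaps, and $N=I+O(z^{-1})$ at infinity.
2. $N(s+i0)=N(s-i0)\begin{pmatrix}0&-i\kappa_j\\-i\bar\kappa_j&0\end{pmatrix}$ on $\Gamma_j$.
3. $N=O(\omega^{1/2})$ at the edges.

For every $\kappa$ this problem has a unique solution, given by theta functions [16, 8]. The solution is smooth in $\kappa$, has determinant one, and satisfies $N(z)=\sigma_1\overline{N(\bar z)}\sigma_1$. At an edge $e$, the matrix $(z-e)^{1/4}N$ is analytic in $k$.

Write $N=(N^-,N^+)$ in columns. Then
$$
N^-=N^{+\#}\ \text{ on }\Sigma^\circ,\qquad N^+=-i\kappa_jN^{+\#},\quad N^-=-i\bar\kappa_jN^{-\#}\ \text{ on }\Gamma_j.\tag{3.1}
$$
So the four entries of $(z-e)^{1/4}N$ have the same modulus at $e$. This modulus is nonzero because $\det N=1$. Hence, uniformly in $\kappa$, we have $|N^\pm|\asymp\omega^{1/2}$ everywhere, and near the edges the same holds for each entry.

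The function $\operatorname{Re}\theta$ is constant on each gap. Put $\kappa_j(y,t)=\kappa_je^{-2i\operatorname{Re}\theta|_{\Gamma_j}}$ and
$$
\Psi^{(AG)}=N(z;\kappa(y,t))\,e^{-i\theta\sigma_3}.
$$
The jumps of $\Psi^{(AG)}$ do not depend on $(y,t)$. By the usual Liouville argument it solves (2.1) with $u^{(AG)}=2i\lim_{z\to\infty}zN_{12}$.

**The background $q^{(AG)}$ is the solution generated by $\Psi^{(AG)}A$.** It is regular, with bounds uniform in $t$.

We next add a soliton. For $\lambda\in\Gamma_j$ and $\nu\ge0$, set
$$
P(z;\kappa,\lambda,\nu)=\Big(I+\frac K{z-\lambda}\Big)N,\qquad 
K=-\frac{\nu\bar\kappa_j}{1+\nu W}\,N^+(\lambda)\,\big(N_{22}(\lambda),-N_{12}(\lambda)\big),\tag{3.2}
$$
where $W=\bar\kappa_j\det(\partial_zN^+,N^+)(\lambda)$.

To estimate $W$, let $\psi$ be the second column of $\Psi^{(AG)}$ at $t=0$. At $z=\lambda$, (2.1) and (3.1) give
$$
\partial_y\det(\partial_z\psi,\psi)=-2i\psi_1\psi_2=-\kappa_j|\psi|^2 .
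$$
Since $\operatorname{Im}f(\lambda)\asymp1/\omega(\lambda)$, it follows that
$$
W=\int_0^\infty|\psi|^2dy\asymp\omega(\lambda)^2,\qquad |K|\le C/\omega(\lambda),\tag{3.3}
$$
uniformly in $\kappa,\lambda,\nu$.

The matrix $K$ is nilpotent and commutes with $\#$. So $P=(P^-,P^+)$ is unimodular and satisfies (3.1). Its second column is regular at $\lambda$, and
$$
P^+(\lambda)=\frac{N^+(\lambda)}{1+\nu W},\qquad \operatorname{Res}_\lambda P^-=-\nu\bar\kappa_jP^+(\lambda).\tag{3.4}
$$
For $P(z;\kappa(y,t),\lambda,\nu e^{-2\operatorname{Im}\theta(\lambda)})e^{-i\theta\sigma_3}$, the jump and residue conditions do not depend on $(y,t)$. This matrix therefore solves (2.1) as well. By (3.3), its potential $u$ and the values $P(0)$, $\partial_zP(0)$ are bounded uniformly in all parameters.

## 4. The Cauchy problem and the Jost functions

### 4.1 The associated NLS solution

The matrix $G_0(q)=(2+2/p)^{-1/2}(I+\sigma_3S)$ lies in $SU(1,1)$ and satisfies $G_0^{-1}\sigma_3G_0=S$. At $t=0$ put
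$$
G=e^{i\vartheta\sigma_3}G_0(q_0),\qquad dy=p\,dx,\qquad U_0=G_yG^{-1},
$$
where $\vartheta_x$ is chosen to make $U_0$ off-diagonal. Then $\Psi=G\Phi$ transforms (1.2) into the first equation of (2.1).

The background has the same representation, with $\vartheta^{(AG)}$ and $y^{(AG)}$. The differences $b=\vartheta-\vartheta^{(AG)}$ and $\varsigma=y^{(AG)}-y$ have derivatives in $W^{\infty,1}$. We normalize them to vanish at $+\infty$, and denote their limits at $-\infty$ by $b_-$ and $\varsigma_-$. Then
$$
u_0(y)=e^{2ib(y)}u^{(AG)}(y+\varsigma(y),0)+u_1(y),\qquad u_1\in W^{\infty,1}.\tag{4.1}
$$

The function $u_*=e^{2ib}u^{(AG)}(y+\varsigma,t)$ has bounded derivatives. It solves NLS up to an error that is bounded in every Sobolev space $W^{m,2}$. So the equation for $\tilde u=u-u_*$ is locally well posed in $W^{m,2}$, $m\ge1$, and regularity persists while the $W^{1,2}$ norm is finite. Put
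$$
\mathsf e=\int|\tilde u_y|^2+|\tilde u|^2+2|u_*|^2|\tilde u|^2+\big(2\operatorname{Re}(\bar u_*\tilde u)+|\tilde u|^2\big)^2\,dy .
$$
This controls $\int|\tilde u|^4$. Apart from the term $|\tilde u|^2$, it is the Hamiltonian of the equation for $\tilde u$ without the error. Hence
$$
\mathsf e'\le C\|\tilde u\|_{W^{1,2}}+C\int\big(|\tilde u|^2+|\tilde u|^3\big)\le C(1+\mathsf e).
$$
So $u$ is global, with all derivatives bounded on strips.

The solution is unique among those with $u$ and $u_y$ bounded on strips. Indeed, let $\Delta$ be the difference of two such solutions, and let $\chi_R(y)=\chi(y/R)$ be a cutoff. Then
$$
\tfrac d{dt}\|\chi_R\Delta\|_2\le C\|\chi_R\Delta\|_2+CR^{-1/2}.
$$
Gronwall's inequality and the limit $R\to\infty$ give $\Delta=0$.

### 4.2 The Jost functions

Put $H=\begin{pmatrix}0&h\\ \bar h&0\end{pmatrix}$, $H_0=\int H$ and $\rho=(AH_0A^{-1})_{12}$. At $t=0$ let $\Phi^{(AG)}=(G^{(AG)})^{-1}\Psi^{(AG)}$, which equals $A^{-1}$ at $z=0$. Define
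$$
\phi^+(x)=\Phi^{(AG)}(x)e_2-z\int_x^{\infty}\Phi^{(AG)}(x)\Phi^{(AG)}(x')^{-1}H(x')\phi^+(x')\,dx'.\tag{4.2}
$$
Define $\phi^-$ in the same way, with $e_1$ in place of $e_2$ and $-\infty$ in place of $\infty$. Set
$$
\psi^+=G\phi^+,\qquad \psi^-=e^{i\varsigma_-f(z)-ib_-}G\phi^-,
$$
and extend these functions to $t>0$ by (2.1). Finally put
$$
\mu^\pm=\psi^\pm e^{\mp i\theta},\qquad T=1/\det(\psi^-,\psi^+).
$$

**Proposition 4.1.** *For each fixed $(y,t)$ the following hold.*

*(a) $\mu^\pm\in\mathcal N^+$, and these functions are continuous up to $\mathbb R$ except at the edges. At infinity, $\mu^-=e_1+O(z^{-1})$ and $\mu^+=e_2+O(z^{-1})$. On $\Gamma_j$,*
$$
\mu^+=-i\kappa_j(y,t)\mu^{+\#},\qquad T\mu^-=-i\overline{\kappa_j(y,t)}\,(T\mu^-)^\#.\tag{4.3}
$$

*(b) On $\Sigma^\circ$, with $r=r_+(s)e^{2i\theta}$ and $\tilde r=r_-(s)e^{-2i\theta}$,*
$$
T\mu^-=\mu^{+\#}+r\mu^+,\qquad T\mu^+=\mu^{-\#}+\tilde r\mu^-,\qquad |T|^2+|r_\pm|^2=1,\qquad \bar r_-T+\bar Tr_+=0 .\tag{4.4}
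$$
*Here $T$ is continuous and nonzero, and $r_\pm=O(s^{-1})$ at infinity.*

*(c) The function $\mathcal W=T(\mu^-)^\top\sigma_1\mu^+$ has positive real part in $\mathbb C^+$. The poles of $T$ are simple and form a subset $\mathcal Z$ of the gaps. At $\lambda\in\mathcal Z\cap\Gamma_j$,*
$$
\operatorname{Res}_\lambda T\mu^-=-\nu_\lambda(y,t)\overline{\kappa_j(y,t)}\,\mu^+(\lambda),\qquad \nu_\lambda(y,t)=\nu_\lambda e^{-2\operatorname{Im}\theta(\lambda)},\quad \nu_\lambda>0.\tag{4.5}
$$

*(d) With both terms finite,*
$$
\log|T(z)|=\int_\Sigma\log|T|\,d\varpi_z+\sum_{\lambda\in\mathcal Z}\mathsf g(z,\lambda).
$$

*(e) $\mu^+$ is differentiable at $z=0$ within $\overline{\mathbb C^+}$. Moreover $\overline{r_+(s)}/s\to\rho$ as $s\to0$, and $\big|\overline{r_+(s)}/s-\rho\big|/|s|$ is integrable near $0$.*

*Proof.* **Step 1: bounded $z$.** In this step write $y,y'$ for the background coordinates of $x\le x'$. After the factor $e^{ify}$ is removed from $\phi^+$, the kernel of (4.2) is, up to bounded factors,
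$$
N(z;\kappa(y,0))\operatorname{diag}\big(e^{2if(z)(y'-y)},1\big)N(z;\kappa(y',0))^{-1}.
$$
This is $O(\omega)$.

Near an edge $e$, replacing $f(z)$ by $f(e)$ changes the kernel by $O(y'-y)$. The coefficient of $(z-e)^{-1/2}$ in what remains must vanish, because the background propagator is entire in $z$. So the kernel is $O(\min(\omega,1+x'-x))$. For $x\ge0$, iteration gives
$$
\big|\phi^+(x)-\Phi^{(AG)}(x)e_2\big|\le C\big(e^{C\Upsilon_x}-1\big)\big|\Phi^{(AG)}(x)e_2\big|,\qquad 
\Upsilon_x=\int_x^\infty\min(\omega,1+x')|h(x')|\,dx'.\tag{4.6}
$$
It also gives analyticity and continuity in $z$. The gap relation of the background passes to $\phi^+$ by uniqueness.

In the half-disc at $e$,
$$
\min(\omega,1+x')\asymp|k+i/(1+x')|^{-1}.
$$
The right side is subharmonic, and its boundary integral is $O(\log(2+x'))$. By Assumption 1.1, $\Upsilon_x$ is thus majorized by the Poisson integral of an $L^1$ function whose norm tends to $0$ as $x\to+\infty$. So $\phi^+$ is a Smirnov function near the edges.

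The same holds for $\phi^-$. These properties pass to every $(y,t)$, since the propagator of (2.1) is entire in $z$. The second relation in (4.3) follows from the first and from $\det(T\mu^-,\mu^+)=1$. The identities (4.4) follow from $\det(\psi^{+\#},\psi^+)=\det(\psi^-,\psi^{-\#})=1$.

**Step 2: positivity.** For $z\in\mathbb C^+$, the solution $\psi^\pm$ decays exponentially as $y\to\pm\infty$. This persists for $t>0$, because the second equation of (2.1) has bounded coefficients. Since
$$
(|\psi_1|^2-|\psi_2|^2)_y=2\operatorname{Im}z\,|\psi|^2,
$$
the ratios $\mathsf s_+=\psi_1^+/\psi_2^+$ and $\mathsf s_-=\psi_2^-/\psi_1^-$ have modulus less than one. Moreover
$$
1/T=\psi_1^-\psi_2^+(1-\mathsf s_+\mathsf s_-),\qquad \mathcal W=\frac{1+\mathsf s_+\mathsf s_-}{1-\mathsf s_+\mathsf s_-}.\tag{4.7}
$$
So $\operatorname{Re}\mathcal W>0$, and $T$ has no poles in $\mathbb C^+$.

At a pole of $T$ in a gap, $\psi^-$ is proportional to $\psi^+$, and $(\psi^+)^\top\sigma_1\psi^+=-i\kappa_j|\psi^+|^2\ne0$. The pole is therefore also a pole of $\mathcal W$, and so it is simple. Defining $\nu_\lambda$ by (4.5), we get $\operatorname{Res}_\lambda\mathcal W=i\nu_\lambda|\psi^+|^2$. This forces $\nu_\lambda>0$.

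**Step 3: large $z$.** At $t=0$ substitute
$$
\Psi=e^{ib\sigma_3}N(z;\kappa(y+\varsigma,0))e^{-ib\sigma_3}Z .
$$
Both $N-I$ and $\partial_\kappa N$ are $O(z^{-1})$. By (4.1) we obtain
$$
Z_y=\big(-if\sigma_3+U_1+O(z^{-1})\big)Z,
$$
where $U_1$ is the off-diagonal matrix built from $u_1$ and the error is measured in $L^1(dy)$. The normalization of $\psi^\pm$ makes them the Jost solutions of this system. Volterra iteration, with one integration by parts in the first iterate, gives the expansions in (a) at $t=0$. Hence $T=1+O(z^{-1})$ and $r_\pm=O(s^{-1})$.

For $t>0$ we treat three ranges of $z$.

- Let $\operatorname{Im}z\ge1+\sup|u|$, where the supremum is over the time strip. The Riccati equation gives
$$
\mathsf s_+(y)=-\int_y^\infty e^{2iz(y'-y)}\big(u-\bar u\,\mathsf s_+^2\big)dy'.
$$
Integrating by parts and using $|\mathsf s_+|<1$ yields first $\mathsf s_+=O(z^{-1})$ and then $\mathsf s_+=u/(2iz)+O(z^{-2})$. Hence
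$$
\partial_t\log\psi_2^+=2iz^2+i|u|^2+(2z\bar u-i\bar u_y)\mathsf s_+=2iz^2+O(z^{-1}).
$$
- For real $z$, the gauge $I+\sigma_3U/(2iz)+U_y/(4z^2)$ reduces the matrix of the $t$-equation to $-2iz^2\sigma_3+O(z^{-1})$. So the expansion persists.
- In the two remaining half-strips, $\mu^+=O(e^{C|z|^2})$. The Phragmén–Lindelöf principle applies to $z(\mu^+-e_2)$.

The argument for $\mu^-$ is the same.

**Step 4: proof of (d).** The function $1/T$ belongs to $\mathcal N^+$. It is continuous and nonzero on $\Sigma^\circ$ and tends to $1$ at infinity. It remains to exclude a singular inner factor at an edge $e$.

At $t=0$ put $F_x=(G^{(AG)}\phi^+)_2/\Psi^{(AG)}_{22}$, evaluated at $x\geq 0$. By (4.6), $\log^+|F_x|\le C\Upsilon_x$ in the half-disc, and $F_x\to1$ at interior points as $x\to+\infty$. The Poisson–Jensen formula and Step 1 give $\operatorname{type}F_x\to0$.

The propagator is entire and $|\mathsf s_+|<1$. So on the ray $z=e+i\varrho$ we have $|F_x|\le C_x|\psi^+_2|$, where $\psi_2^+$ is taken at any fixed point. Thus $\operatorname{type}\psi_2^+\le\operatorname{type}F_x$ for all $x$, and $\operatorname{type}\psi_2^+=0$. Likewise $\operatorname{type}\psi_1^-=0$.

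Harnack's inequality gives $|1-\mathsf s_+\mathsf s_-|\ge\varrho/C$ on the ray. By (4.7), $\operatorname{type}(1/T)=0$.

**Step 5: proof of (e).** The integral in (4.2) is continuous at $z=0$, which gives differentiability. For small real $s$ put $\Phi^+=(\phi^{+\#},\phi^+)$ and $\Phi^-=(\phi^-,\phi^{-\#})$. Letting $x\to-\infty$ in (4.2) gives
$$
(\Phi^-)^{-1}\Phi^+=I-s\int(\Phi^{(AG)})^{-1}H\Phi^+dx .
$$
Both $\Phi^{(AG)}$ and $\Phi^+$ equal $A^{-1}+O(\min(1,|s|(1+|x|)))$. Hence
$$
\big|\overline{r_+(s)}/s-\rho\big|\le C\int\min\big(1,|s|(1+|x|)\big)|h(x)|\,dx .
$$
Now use $\int_0^1\min(1,s(1+|x|))\,ds/s=1+\log(1+|x|)$. ∎

Let $q$ be the solution generated by $(\psi^{+\#},\psi^+)A$. At $t=0$, its frame in (2.2) is the matrix $G$ of Section 4.1, and (4.2) gives $\mathcal X=\mathcal X^{(AG)}-\int_x^\infty H$. So $q$ and $v$ have the prescribed initial values.

Since $G_t=i\sigma_3(U_y-U^2)G$, the frame is bounded on strips, and $q$ is regular. It is the only regular solution, because $u$ is unique and determines the evolution of $G$ and $\mathcal X$. This proves Theorem 1.2 except for the bound as $t\to\infty$.

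### 4.3 The asymptotic profiles

For a Borel set $J\subset\mathbb R$, define $D_J$ in $\mathbb C^+$ by
$$
\log|D_J(z)|=\int_{J\cap\Sigma}\log|T|\,d\varpi_z+\sum_{\lambda\in J\cap\mathcal Z}\mathsf g(z,\lambda),\qquad D_J(i\infty)=1.\tag{4.8}
$$
These functions are multiplicative over disjoint sets, and $D_{\mathbb R}=T$. On $\Sigma$, the modulus $|D_J|$ equals $|T|$ on $J$ and $1$ off $J$. Since $|D_J|$ is symmetric about the real axis, $\tau_j=D_J/\overline{D_J}$ is constant on $\Gamma_j$.

Near $0$ and near $\infty$, the reflection principle shows that $\log D_J$ is the sum of two terms. One is $\frac1{\pi i}\int\frac{\log|T(s)|}{s-z}ds$, taken over the nearby part of $J$. The other is analytic there and imaginary on $\mathbb R$. We have $\log|T|=O(s^2)$ at $0$ and $\log|T|=O(s^{-2})$ at infinity. Hence $D_J^{\pm1}-1$ is in the Hardy class $H^2$ near infinity, and
$$
\log D_J(z)=d_0+d_1z+o(z)\quad(z\to0,\ z\in i\mathbb R^+),\qquad d_0,d_1\in i\mathbb R .
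$$

By Proposition 4.1, the measure
$$
\mathfrak m(J)=\int_{J\cap\Sigma}\log\frac1{|T|}\,(\omega+s^{-2})\,ds+\sum_{\lambda\in J\cap\mathcal Z}\frac1{\omega(\lambda)}
$$
is finite. If $\mathfrak m(J)\to0$, then $\log|D_J|\to0$ locally uniformly in $\Omega\setminus\mathcal Z$. Both terms of the above decompositions also tend to zero, with the normalization at infinity fixing the conjugate function. Therefore
$$
\tau_j\to1,\qquad e^{d_0}\to1,\qquad d_1\to0\qquad\text{as }\mathfrak m(J)\to0.\tag{4.9}
$$

**Definition 4.2.** For $\ell\in[-\infty,\infty]$ put $L=(-\infty,\ell)$, and take $\tau,d_0,d_1$ from $D_L$. With $\tau\kappa$ the componentwise product, set
$$
P_\ell=\begin{cases}P\big(z;\tau\kappa(y,t),\ell,\nu_\ell(y,t)|D_L(\ell)|^{-2}\big),&\ell\in\mathcal Z,\\ N(z;\tau\kappa(y,t)),&\ell\notin\mathcal Z.\end{cases}
$$
The profile $q_\ell$ is the solution generated by $P_\ell\,e^{(d_0+d_1z-i\theta)\sigma_3}A$. We denote its quantities (2.2) by $G_\ell,\mathcal X_\ell,v_\ell$.

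By Section 3, the profiles satisfy $|q_\ell|\le1-1/C$ and $|\partial_xq_\ell|\le C$, uniformly in $\ell,x,t$. They also satisfy
$$
\mathcal X_\ell=-i\theta'(0)A^{-1}\sigma_3A+O(1).\tag{4.10}
$$

## 5. Asymptotic analysis on the spectrum

Fix $\ell$. We consider a sequence of points $(y,t)$ with $t\to\infty$, and suppress its index. The sequence is *separated at* $\ell$ if
$$
\liminf\ \operatorname{sgn}(s-\ell)\,\big(y/t-c(s)\big)>0\qquad\text{for every }s\in(\Sigma^\circ\cup\mathcal Z)\setminus\{\ell\}.\tag{5.1}
$$
This holds, for instance, if $c^{-1}(y/t)\to\ell$. By (2.3), $\nu_\lambda(y,t)$ then tends to $\infty$ for $\lambda<\ell$ and to $0$ for $\lambda>\ell$.

### 5.1 Global parametrix

Write $P=P_\ell$, and let $L^c=\mathbb R\setminus L$. Put
$$
\hat\mu^+=P^+/D_L,\qquad \hat\mu^-=P^-/D_{L^c}.
$$
By (3.1) and (3.4), these functions satisfy (4.3). If $\ell\in\mathcal Z$, they also satisfy (4.5) at $\ell$. Furthermore
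$$
T\hat\mu^-=\hat\mu^{+\#}\ \text{ on }\Sigma\cap L^c,\qquad T\hat\mu^+=\hat\mu^{-\#}\ \text{ on }\Sigma\cap L.\tag{5.2}
$$
Let $C_R$ denote the upper semicircle $|z|=R$, oriented counterclockwise.

**Proposition 5.1.** *Along a sequence separated at $\ell$, and for each small $\delta>0$, the functions $\mu^\pm$ are bounded in $L^2(-\delta,\delta)$ and*
$$
\int_{C_\delta}|\mu^\pm-\hat\mu^\pm|\,|dz|\to0 .
$$

The proof occupies the rest of this section.

### 5.2 An energy inequality

We use the real Hilbert space $L^2(\Sigma;\mathbb C^4)\oplus\ell^2(\mathcal Z;\mathbb C^2)$. On $\Sigma$ define
$$
\Lambda_+F=(TF,\ F^\#+rF),\qquad \Lambda_-F=(F^\#+\tilde rF,\ TF).
$$
At $\lambda\in\mathcal Z\cap\Gamma_j$ define
$$
\Lambda_+F=\sqrt{2\pi\nu_\lambda(y,t)}\,F(\lambda),\qquad 
\Lambda_-F=-\sqrt{2\pi/\nu_\lambda(y,t)}\;\kappa_j(y,t)\operatorname{Res}_\lambda TF .
$$
Relations (4.4) and (4.5) say exactly that $\Lambda_+\mu^+=\Lambda_-\mu^-$.

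Call $F^\pm\in\mathcal N^+$ *test functions* if they have the following four properties:

- they satisfy (4.3);
- they are $O(\omega^{1/2})$;
- they differ from $\mu^\pm$ by $H^2$ functions near infinity;
- they vanish at all but finitely many points of $\mathcal Z$.

**Lemma 5.2.** *For test functions, the differences $\Delta^\pm=\mu^\pm-F^\pm$ satisfy*
$$
\|\Lambda_+\Delta^+\|^2+\|\Lambda_-\Delta^-\|^2\le\|\Lambda_+F^+-\Lambda_-F^-\|^2 .
$$

*Proof.* Put $\mathcal J=T(\Delta^-)^\top\sigma_1\Delta^+$. By (4.3) it is imaginary on the gaps. By (4.3) and the last identity in (4.4), the pointwise real scalar product of $\Lambda_+\Delta^+$ and $\Lambda_-\Delta^-$ equals
$$
2\operatorname{Re}\mathcal J\ \text{ on }\Sigma,\qquad -2\pi i\operatorname{Res}_\lambda\mathcal J\ \text{ at }\lambda\in\mathcal Z.\tag{5.3}
$$
The same computation shows that $|\Lambda_+\mu^+|^2$ is given by (5.3) with $\mathcal W$ in place of $\mathcal J$.

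For large $R$, the Herglotz measure of $\mathcal W$ gives $[-R,R]$ the mass $-\operatorname{Re}\int_{C_R}\mathcal W\,dz$. Discarding possible atoms at the edges, we obtain
$$
\int_{\Sigma\cap[-R,R]}\operatorname{Re}\mathcal W\,ds-\pi i\sum_{\mathcal Z}\operatorname{Res}\mathcal W\le-\operatorname{Re}\int_{C_R}\mathcal W\,dz .\tag{5.4}
$$
In particular $T\mu^\pm\in L^2_{\rm loc}(\Sigma)$, and $\Lambda_\pm\Delta^\pm$ belong to the Hilbert space.

Every term of $\mathcal W-\mathcal J$ contains a factor $TF^\pm$. By Proposition 4.1(d), this difference is therefore a Smirnov function apart from finitely many poles. Its boundary values are locally integrable. The residue theorem on $\Omega\cap\{|z|<R\}$ then gives (5.4) for $\mathcal W-\mathcal J$, with equality.

Subtracting, we find that (5.4) holds for $\mathcal J$. Since $\mathcal J$ is of class $H^1$ near infinity, the right side tends to zero along a sequence of radii. By (5.3),
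$$
\langle\Lambda_+\Delta^+,\Lambda_-\Delta^-\rangle\le0 .
$$
The lemma follows because $\Lambda_+\Delta^+-\Lambda_-\Delta^-=\Lambda_-F^--\Lambda_+F^+$. ∎

### 5.3 Construction of test functions

Define $V$ to be $\Lambda_+\hat\mu^+$ on $\Sigma\cap L^c$ and $\Lambda_-\hat\mu^-$ on $\Sigma\cap L$. If $\ell\in\mathcal Z$, let $V(\ell)$ be their common value at $\ell$. Put $V=0$ at all other eigenvalues.

**Lemma 5.3.** *For each small $\varepsilon>0$ there are test functions $F^\pm$ such that, along the sequence,*
$$
\limsup\Big(\|\Lambda_\pm F^\pm-V\|+\int_{C_\delta}|F^\pm-\hat\mu^\pm|\,|dz|\Big)
$$
*is bounded by a quantity that tends to zero with $\varepsilon$.*

*Proof.* We first construct $F^+$. On $\Sigma$ put $\Pi F=\Lambda_+(F-\mathbf 1_L\bar rF^\#)$. On $L$ this equals $(TF-T\bar rF^\#,\ |T|^2F^\#)$. By (4.4) and (5.2),
$$
V=\Pi\hat\mu^+,\qquad |\Pi F|\le C|D_LF|\qquad\text{on }\Sigma.\tag{5.5}
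$$

*Cutoff at the edges.* Let $O_\varepsilon$ be the $\varepsilon$-neighborhood of the edges. Define $B_\varepsilon$ by (4.8) with $J=O_\varepsilon$ and with the sign of the sum reversed. Then $|B_\varepsilon|\le1$. The function $a=B_\varepsilon/D_L$ is bounded, and it vanishes at every eigenvalue in $L\cup O_\varepsilon$.

As $\varepsilon\to0$, the argument for (4.9) gives $B_\varepsilon\to1$ locally uniformly away from the edges. It also gives $z(B_\varepsilon-1)\to0$ uniformly near infinity.

Let $P_\varepsilon$ be $P$ with each phase multiplied by the constant $\overline{B_\varepsilon}/B_\varepsilon$ of the corresponding gap. Then $F_\varepsilon=aP_\varepsilon^+$ satisfies the first relation in (4.3). By (5.5) and dominated convergence,
$$
\|\Pi F_\varepsilon-V\|_{L^2(\Sigma)}\le C\|B_\varepsilon P_\varepsilon^+-P^+\|_{L^2(\Sigma)}\to0\quad(\varepsilon\to0),\tag{5.6}
$$
uniformly in $(y,t)$.

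*The oscillating term.* Choose $\varphi\in C_c^\infty(\Sigma^\circ\cap L)$, independent of $(y,t)$, such that
$$
\|a\varphi+\mathbf 1_L\bar r_+\bar a\|_{L^2(\Sigma,\,\omega\,ds)}\le\varepsilon .
$$
Let $\mathcal C$ be the Cauchy transform on $\mathbb R$, and put
$$
\Xi=\varphi\,e^{-2i\theta}P_\varepsilon\begin{pmatrix}0&1\\0&0\end{pmatrix}P_\varepsilon^{-1},\qquad 
\mathcal E(z)=\mathcal C\Xi(z)+\sigma_1\overline{\mathcal C\Xi(\bar z)}\sigma_1,\qquad 
F^+=a(I+\mathcal E)P_\varepsilon^+ .
$$
The matrix $\mathcal E$ is bounded, is $O(z^{-1})$, and commutes with $\#$ on the gaps. So $F^+$ is a test function.

By (2.3) and (5.1), $-\theta'\ge(t+|y|)/C$ on $\operatorname{supp}\varphi$ for late terms of the sequence. The higher derivatives of $\theta$ are $O(t+|y|)$. Integration by parts shows that $\widehat\Xi(\xi)=\int e^{-i\xi s}\Xi\,ds$ and its derivative are $O((t+|y|+|\xi|)^{-2})$ for $\xi\le0$. Therefore $\mathcal C\Xi(z)=o(1)/(1+|z|)$ in the closed lower half-plane, and
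$$
\mathcal E=\Xi+\frac{o(1)}{1+|s|}\quad\text{on }\mathbb R .
$$
Since $\Xi P_\varepsilon^+=\varphi e^{-2i\theta}P_\varepsilon^{+\#}$, the choice of $\varphi$ gives
$$
\big\|F^+-(F_\varepsilon-\mathbf 1_L\bar rF_\varepsilon^\#)\big\|_{L^2(\Sigma)}\le C\varepsilon+o(1).
$$
Together with (5.6), this controls $\Lambda_+F^+-V$ on $\Sigma$.

*The eigenvalues.* The function $F^+$ vanishes on $\mathcal Z\cap(L\cup O_\varepsilon)$. At the finitely many remaining $\lambda>\ell$, the value $F^+(\lambda)$ is bounded and $\nu_\lambda(y,t)\to0$.

Suppose $\ell\in\mathcal Z$, and let $\nu$ be the soliton parameter of $P$. Then
$$
(\Lambda_+F^+)(\ell)=B_\varepsilon(\ell)\,\frac{|D_L(\ell)|}{D_L(\ell)}\,\big(I+o(1)\big)\sqrt{2\pi\nu}\,P_\varepsilon^+(\ell).
$$
By (3.4), $\sqrt\nu P^+(\ell)$ is bounded and continuous in the phases, uniformly in $\nu\ge0$. So this value is close to $V(\ell)$ when $\varepsilon$ is small.

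*The semicircle.* On $C_\delta$, the matrix $\mathcal E$ tends to zero pointwise and is bounded by $C\|\Xi\|_2(\operatorname{Im}z)^{-1/2}$. Dominated convergence gives the required estimate.

*The function $F^-$.* Repeat the construction with $(P^-,L^c,\tilde r)$ in place of $(P^+,L,r)$. Use the transposed nilpotent matrix and the phase correction $B_\varepsilon/\overline{B_\varepsilon}$. The oscillating factor is now $e^{2i\theta}$, and $\theta'>0$ on the support of the amplitude. We obtain
$$
TF^-=B_\varepsilon D_L(I+\mathcal E)P_\varepsilon^- .
$$
Apart from $\ell$, this function has poles only at finitely many $\lambda<\ell$. There its residues are bounded and $\nu_\lambda(y,t)\to\infty$. At $\ell$, the residue formula (3.4) reduces the estimate to the one just made. ∎

*Proof of Proposition 5.1.* By Lemmas 5.2 and 5.3, $\limsup\|\Lambda_\pm\Delta^\pm\|$ is arbitrarily small for small $\varepsilon$. Hence $\|\Lambda_+\mu^+-V\|\to0$. Since $V$ and $1/T$ are bounded near $0$, the $L^2$ bounds follow.

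Let $T_{\rm out}$ be the outer factor of $T$, which is bounded below near $0$. As $\Delta^\pm\in\mathcal N^+$, the inequalities of Jensen and Hölder give
$$
|T_{\rm out}\Delta^\pm(z)|^{1/2}\le\int_\Sigma|T\Delta^\pm|^{1/2}d\varpi_z\le\|T\Delta^\pm\|_2^{1/2}\,\|d\varpi_z/ds\|_{4/3}.
$$
For $z$ near $0$, the density $d\varpi_z/ds$ is at most a constant times the sum of the half-plane Poisson kernel and $\omega(s)/(1+s^2)$. Therefore
$$
|\Delta^\pm(z)|\le C(\operatorname{Im}z)^{-1/2}\|\Lambda_\pm\Delta^\pm\| .
$$
Integrate over $C_\delta$, use Lemma 5.3, and let $\varepsilon\to0$. ∎

## 6. Asymptotic analysis at $z=0$

Put $\eta=\theta'(0)/\sqrt{\gamma t}$.

**Lemma 6.1.** *For small fixed $\delta$, as $t\to\infty$, uniformly in $y$,*
$$
\frac1{2\pi i}\int_{-\delta}^{\delta}\frac{e^{-2i(\theta(s)-\theta(0))}}{s-i0}\,ds=\mathcal F(\eta)+o(1).
$$

*Proof.* In the variable $\xi=(f(s)-f(0))/f'(0)$ we have
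$$
\theta(s)-\theta(0)=\theta'(0)\xi+t\chi(\xi),
$$
where $\chi$ does not depend on $(y,t)$, $\chi(0)=\chi'(0)=0$ and $\chi''(0)=\gamma$. Also $ds/(s-i0)$ equals $d\xi/(\xi-i0)$ plus a smooth density. By van der Corput's second-derivative test, the smooth part contributes $O(t^{-1/2})$.

Now set $\xi=\sigma/\sqrt{\gamma t}$. The same test shows that the range $|\sigma|>M$ contributes $O(1/M)$, uniformly in $\eta$. On $|\sigma|\le M$ the phase is $2\eta\sigma+\sigma^2+O(|\sigma|^3t^{-1/2})$. So the integral equals
$$
\frac1{2\pi i}\int_{\mathbb R}\frac{e^{-i(2\eta\sigma+\sigma^2)}}{\sigma-i0}\,d\sigma+o(1).
$$
The last integral vanishes as $\eta\to+\infty$, and its $\eta$-derivative is $-\pi^{-1/2}e^{-i\pi/4}e^{i\eta^2}$. It therefore equals $\mathcal F(\eta)$. ∎

**Proposition 6.2.** *Along a sequence separated at $\ell$, we have $G-G_\ell\to0$ and*
$$
\mathcal X=\mathcal X_\ell-A^{-1}\begin{pmatrix}0&\rho\mathcal F(\eta)\\ \overline{\rho\mathcal F(\eta)}&0\end{pmatrix}A+o(1),\tag{6.1}
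$$
*where both sides are evaluated at $(y,t)$.*

*Proof.* Let $m(z)=\mu^+(z)$ in $\mathbb C^+$ and $m(z)=(T\mu^-)(\bar z)^\#$ in $\mathbb C^-$. Define $\hat m$ from $\hat\mu^\pm$ in the same way. Near $0$, the jump of $m$ is $-\bar r\mu^{+\#}$ by (4.4). The jump of $\hat m$ is $(1-|D_L|^2)\hat\mu^+=O(s^2)$. For $|z|<\delta$, Cauchy's formula reads
$$
m(z)=\frac1{2\pi i}\oint_{|s|=\delta}\frac{m(s)}{s-z}ds-\frac1{2\pi i}\int_{-\delta}^\delta\frac{\bar r\mu^{+\#}}{s-z}ds ,\tag{6.2}
$$
and there is a similar formula for $\hat m$. By Proposition 5.1, $m-\hat m\to0$ in $L^1$ of the circle.

Put $z=0$ and use $r=O(s)$ together with the $L^2$ bound on $\mu^+$. This gives $\mu^+(0)-\hat\mu^+(0)=o(1)+O(\sqrt\delta)$. As $\delta$ is arbitrary,
$$
\mu^+(0)=\hat\mu^+(0)+o(1).\tag{6.3}
$$

Subtracting the value at $0$ from (6.2), we get
$$
\frac{m(z)-m(0)}z=\frac1{2\pi i}\oint\frac{m(s)\,ds}{s(s-z)}-\frac1{2\pi i}\int_{-\delta}^\delta\frac{\bar r}s\,\frac{\mu^{+\#}}{s-z}\,ds .\tag{6.4}
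$$
Apply this first with a fixed radius $\delta_0$. The Cauchy projection is bounded on $L^2$, so $(\mu^+(s)-\mu^+(0))/s$ is bounded in $L^2(-\delta_0/2,\delta_0/2)$ along the sequence.

Next take $\delta<\delta_0/2$ in (6.4), and let $z\to0$ along $i\mathbb R^+$. We make two replacements in the last integral.

- Replacing $\mu^{+\#}(s)$ by $\mu^{+\#}(0)$ costs $O(\sqrt\delta)$, by the bound just proved.
- Replacing $\overline{r_+(s)}/s$ by $\rho$ then costs at most $C\int_{-\delta}^\delta\big|\overline{r_+(s)}/s-\rho\big|\,ds/|s|$. By Proposition 4.1(e), this tends to zero with $\delta$.

The integral that remains is given by Lemma 6.1. In the formula for $\hat m$, the integral over $(-\delta,\delta)$ is $O(\delta)$. Passing to the limit along the sequence and then letting $\delta\to0$, we obtain
$$
\partial_z\mu^+(0)=\partial_z\hat\mu^+(0)-\rho\,\mathcal F(\eta)\,e^{-2i\theta(0)}\hat\mu^{+\#}(0)+o(1).\tag{6.5}
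$$

The true solution is generated by $(\mu^{+\#},\mu^+)e^{-i\theta\sigma_3}A$. To first order at $z=0$, $\hat\mu^+$ is the second column of $P_\ell e^{(d_0+d_1z)\sigma_3}$. Insert (6.3) and (6.5) into (2.2). The only unbounded term, $-i\theta'(0)A^{-1}\sigma_3A$, is the same for both solutions. This gives (6.1). ∎

## 7. Proof of Theorems 1.2 and 1.4

It suffices to show that every sequence $(x,t)$ with $t\to\infty$ has a subsequence along which the errors in Theorem 1.4 tend to zero. Let $y$ be the reciprocal coordinate of $(x,t)$. Pass to a subsequence along which $c^{-1}(y/t)\to\zeta\in[-\infty,\infty]$.

**i) The physical coordinate.** The sequence is separated at $\zeta$. By (6.1) and (4.10),
$$
x=\beta\theta'(0)+O(1)=\beta f'(0)\big(y-c(0)t\big)+O(1).
$$
Hence $c(z_1)-y/t\to0$, so $z_1\to\zeta$. Also $\eta=x/(\beta\sqrt{\gamma t})+o(1)$. Since $\mathcal F$ is Lipschitz, we may use the argument of Definition 1.3 in (6.1).

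**ii) The choice of profile.** Let $\ell$ now be given by Definition 1.3, so that it varies along the sequence. After passing to a further subsequence, one of two cases occurs.

*Case 1: $\ell$ is a fixed eigenvalue.* Then $\zeta$ lies in the closure of its gap. Since $\ell$ is the eigenvalue of that gap nearest to $z_1$, every other eigenvalue lies strictly on the same side of $\zeta$ as of $\ell$. So the sequence is separated at $\ell$, and Proposition 6.2 applies directly.

*Case 2: $\ell\to\zeta$ and $\zeta\notin\mathcal Z$.* Here either $\ell=z_1\notin\mathcal Z$ throughout, or $\ell$ runs through distinct eigenvalues that tend to the edge $\zeta$. The $\mathfrak m$-measure of the interval between $\ell$ and $\zeta$ tends to zero. By (4.9), the constants $\tau,e^{d_0},d_1$ of $\ell$ converge to those of $\zeta$. If a soliton is present, then $K\to0$ by (3.3). Hence $G_\ell-G_\zeta\to0$ and $\mathcal X_\ell-\mathcal X_\zeta\to0$.

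In both cases, the conclusion of Proposition 6.2 holds with the $\ell$ of Definition 1.3.

**iii) The Fresnel shift.** Put $S_A=A^{-1}\sigma_3A$. Since $\rho=(AH_0A^{-1})_{12}$, the correction in (6.1) equals
$$
-\operatorname{Re}\mathcal F\,\Big(H_0-\tfrac12\operatorname{tr}(S_AH_0)S_A\Big)-\tfrac i2\operatorname{Im}\mathcal F\,[S_A,H_0].
$$
By (1.3), this is $\begin{pmatrix}-iX&Y\\ \bar Y&iX\end{pmatrix}$ with $X$ and $Y$ as in (1.4).

Let $x_\ell=i(\mathcal X_\ell)_{11}$ be the physical coordinate of the profile at $(y,t)$. We have shown that
$$
x=x_\ell+X+o(1),\qquad q(x,t)=q_\ell(x_\ell,t)+o(1),\qquad v(x,t)=v_\ell(x_\ell,t)+Y+o(1).
$$
The functions $q_\ell$ and $v_\ell$ are uniformly Lipschitz in $x$, so $x_\ell$ may be replaced by $x-X$. This proves Theorem 1.4.

Finally, $|q_\ell|\le1-1/C$ uniformly. By Theorem 1.4, $|q|\le1-1/(2C)$ for all large $t$. Bounded time intervals were covered in Section 4.2. This completes the proof of Theorem 1.2. ∎
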